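\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathbf{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Smale--Williams solenoid in a system of coupled non-autonomous van der Pol oscillators: Analytic proof for slow modulation and weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove, without computer assistance, that Kuznetsov's system of two alternately excited van der Pol oscillators has a uniformly hyperbolic attractor in an unbounded region of parameters. For every natural frequency and every modulation amplitude, the region contains all large admissible modulation periods $T$ and all couplings $e^{-cT}\le\varepsilon\le cT^{-1/2}$. For every fixed coupling it contains a wide range of high frequencies. In a toroidal absorbing domain the Poincar\'e map is $C^1$-close to the doubling of an angle, and on the attractor it is topologically conjugate to the Smale--Williams solenoid. Previously, hyperbolicity had been proved near one parameter point, by interval computations, and the type of the attractor had not been established.
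\end{abstract}

Uniform hyperbolicity is the setting in which dissipative chaos is best understood [1,2]. An invariant set has this property if small perturbations along its orbits split into an exponentially growing and an exponentially decaying part, with uniform rates. A hyperbolic attractor survives small changes of the equations and has a complete statistical description. The standard example is the Smale--Williams solenoid.

For differential equations given in advance, the property is hard to establish. Shilnikov and Turaev showed that solenoids appear near a certain bifurcation of codimension one [3]. Glyzin, Kolesov and Rozov gave sufficient conditions for a map of a solid torus to have a solenoid [4]. In conservative mechanics, Hunt and MacKay proved hyperbolicity for a linkage in a limiting range of parameters [5].

Kuznetsov [6] proposed a physical system in which a solenoid should occur: two van der Pol oscillators that are excited in turn and hand their phase to each other. Kuznetsov and Sataev [7] located an absorbing domain and tested the cone conditions numerically at one set of parameters. A similar test was carried out for the averaged equations [8]. Wilczak [9] then gave a computer-assisted proof, at the parameters of [7], that the attractor is uniformly hyperbolic and contains a fixed point and an orbit of period two. To our knowledge this is the strongest rigorous result on the system. It concerns one parameter point, with an unspecified neighbourhood, and it does not identify the attractor with the solenoid. In this paper we treat the full equations analytically, in an unbounded region of parameters, and determine the dynamics on the attractor up to conjugacy.

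The system of [6] reads
\begin{equation}\label{sys}
\begin{aligned}
\ddot x-\bigl(A\cos(2\pi t/T)-x^2\bigr)\dot x+\omega_0^2x&=\varepsilon y\cos\omega_0t,\\
\ddot y-\bigl(-A\cos(2\pi t/T)-y^2\bigr)\dot y+4\omega_0^2y&=\varepsilon x^2 .
\end{aligned}
\end{equation}
All parameters are positive, and $N=\omega_0T/2\pi$ is an integer, so that the equations have period $T$. The values studied in [7,9] are $\omega_0=2\pi$, $T=6$, $A=5$, $\varepsilon=0.5$.

The mechanism suggested in [6] is the following. While the first oscillator is active, the second harmonic of $x^2$ drives the second one. When the latter becomes unstable, it grows from this small seed and carries twice the phase of $x$. Half a period later the term $y\cos\omega_0t$ returns the doubled phase to the first oscillator. To turn this picture into a proof, one must show that the seed outweighs the memory of the preceding cycle. One must also control the phase, together with its derivatives, over the long active stage, when the oscillations may be far from harmonic.

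Let $\T$ be the Poincar\'e map, which sends $(x,\dot x,y,\dot y)$ at $t=0$ to its value at $t=T$. Being a flow map, it is an analytic diffeomorphism onto its image. Our conditions involve the two quantities
\[
L=\frac{AT}{2\pi},\qquad g=\frac{\varepsilon}{\omega_0}\sqrt{\frac{T}{2\pi}} .
\]
For a pair $(\psi,\zeta)\in\mathbb R\times\mathbb R^3$ we use the norm $\max(|\psi|,|\zeta|)$, with $|\zeta|$ Euclidean.

\medskip
\textbf{Theorem.} For every $M>0$ and $0<\eta\le1/4$ there is $\delta>0$ with the following property. Suppose that $N$ is an integer and
\begin{equation}\label{hyp}
A\le M\omega_0,\qquad e^{-\delta L}\le g\le\delta,\qquad e^{-\delta L}\le g/\sqrt A\le\delta .
\end{equation}
Then the phase space contains a toroidal domain $U$, with coordinates $\psi\in\mathbb R/2\pi\mathbb Z$ and $\zeta\in\mathbb R^3$, $|\zeta|\le1$, such that:
\begin{enumerate}
\item In $U$ the Poincar\'e map has the form
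\begin{equation}\label{form}
\T(\psi,\zeta)=(2\psi,0)+\varphi(\psi,\zeta),\qquad \|\varphi\|\le\eta,\quad\|D\varphi\|\le\eta .
\end{equation}
In particular, $\T(U)\subset\operatorname{Int}U$.
\item The attractor $\mathcal A=\bigcap_{n\ge1}\T^n(U)$ is uniformly hyperbolic, with one expanding and three contracting directions.
\item The restriction of $\T$ to $\mathcal A$ is topologically conjugate to the shift on the solenoid
\[
\Sigma=\{(\vartheta_n)\in(\mathbb R/2\pi\mathbb Z)^{\mathbb Z}:\ \vartheta_{n+1}=2\vartheta_n\}.
\]
\end{enumerate}

Two special cases show the extent of the region (\ref{hyp}). In both, $c>0$ is a small constant depending on the fixed parameters, $T\ge1/c$, and $N$ is an integer.
\begin{itemize}
\item For any fixed $A$ and $\omega_0$, the theorem applies whenever $e^{-cT}\le\varepsilon\le cT^{-1/2}$. Since $A/\omega_0$ is arbitrary, this includes relaxation oscillations.
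\item For any fixed $A$ and $\varepsilon$, it applies whenever $\sqrt T/c\le\omega_0\le e^{cT}$.
\end{itemize}

Most of the work lies in statement 1. We estimate solutions with \emph{complex} initial data. The bounds on derivatives then follow from Cauchy's inequalities, as is customary in analytic perturbation theory.

We begin by rescaling. Put $s=\omega_0t$, $x=\sqrt{\omega_0}\,X$, $y=\sqrt{\omega_0}\,Y$, and
\[
\alpha=A/\omega_0,\qquad \sigma=\sqrt{\alpha/N}=\alpha/\sqrt L,\qquad a=g/\sqrt A,\qquad b=gL^{-1/4}.
\]
Consider either half of the period, and move the origin of $s$ to its middle. Then $-S\le s\le S$, where $S=\pi N/2$. Each oscillator, with state $z=(q,p)$, obeys
\begin{equation}\label{osc}
q'=p,\qquad p'=-k^2q+(\mu-q^2)p+f ,
\end{equation}
where a prime denotes $d/ds$. For $q=X$ we have $k=1$ and $f=a\sigma Y\cos(s+s_c)$, with a real constant $s_c$. For $q=Y$ we have $k=2$ and $f=b\sqrt\sigma X^2$. Put
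\[
m(s)=\alpha\sin(s/N).
\]
One oscillator has the gain $\mu=-m$ and is called the \emph{donor}. The other has $\mu=m$ and is called the \emph{receiver}. The donor is $X$ in the first half of the period and $Y$ in the second.

The proof uses a large number $K$, which is fixed before $\delta$ is chosen. Positive constants $C,c$ and the symbol $O$ depend only on $M$. They carry the index $K$ if they may also depend on $K$. By $o(1)$ we mean a quantity that tends to zero as $\delta\to0$ with $K$ fixed, uniformly in time, in the initial data, and in the parameters satisfying (\ref{hyp}). For $\delta<1/e$, (\ref{hyp}) gives $L\ge1/\delta$. Hence $\sigma=o(1)$ and $a,b\le\delta$.

The local rate of growth or decay is measured by
\[
\nu(s)=\sigma+|m(s)|,\qquad V(s',s)=\int_{s'}^s\nu\quad(s'\le s).
\]
We have $\frac2\pi\sigma^2|s|\le|m|\le\sigma^2|s|$ and $|m'|\le\sigma^2$. It follows that $V\le C(1+\int_{s'}^s|m|)$. It also follows that the ratio $\nu(s)^2/\nu(s')^2$ and its inverse are at most $1+2V(s',s)$. Therefore, for fixed $c>0$ and real $j$,
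\begin{equation}\label{ker}
\begin{aligned}
\int_{-S}^s\nu(s')^{j+1}e^{-cV(s',s)}ds'&\le C\nu(s)^j,\\
\int_{s'}^S\nu(s)^{j+1}e^{-cV(s',s)}ds&\le C\nu(s')^j .
\end{aligned}
\end{equation}

To describe the absorbing domain we need coordinates for an active oscillator. We use the limit cycles of the unforced equation as coordinate lines. Their monotone growth with the gain is an instance of Duff's theory of rotated vector fields [10]. We recall that for $\rho>0$ the van der Pol equation $\ddot Q-\rho(1-Q^2)\dot Q+k^2Q=0$ has exactly one periodic orbit, and that the mean divergence along it is negative [11,12]. Let $\Omega(\rho)$ be its frequency. Parametrize it as $(Q,P)(\rho,\theta)$, where $P=\dot Q$, $\dot\theta=\Omega$, and $\theta=0$ on the positive $Q$-axis. Then
\[
\Gamma(\rho,\theta)=\sqrt\rho\,(Q,P)
\]
is the limit cycle of (\ref{osc}) for $f=0$ and constant $\mu=\rho$.

\medskip
\textbf{Lemma 1.} The functions $Q,P,\Omega$ are analytic for $\rho\ge0$, with $Q(0,\theta)=2\cos\theta$ and $\Omega=k+O(\rho^2)$. The map $\Gamma$ is a diffeomorphism of $\{\rho>0\}$ onto its image. In these coordinates (\ref{osc}) becomes
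\begin{equation}\label{pol}
\begin{aligned}
\rho'/\rho&=(\mu-\rho)G(\rho,\theta)+e_1,\\
\theta'&=\Omega(\rho)+(\mu-\rho)H(\rho,\theta)+e_2 .
\end{aligned}
\end{equation}
Here $G$ and $H$ are analytic for $\rho\ge0$, and $e_1,e_2$ equal $f/\sqrt\rho$ times such functions. Moreover $G(0,\theta)=2\sin^2\theta$, $H(0,\theta)=\sin\theta\cos\theta$, and the mean $\bar G(\rho)$ of $G$ over $\theta$ is positive.

\medskip
\textit{Proof.} For $\rho>0$, analyticity follows from the implicit function theorem. Near $\rho=0$ the return map of the positive $Q$-axis is
\[
Q\mapsto Q+(\pi\rho/k)\,Q(1-Q^2/4)+O(\rho^2).
\]
After division of the displacement by $\rho$, the same theorem applies at $Q=2$. Multiplying the equation by $Q$ and integrating gives $\Omega^2\oint Q_\theta^2=k^2\oint Q^2$. Differentiating this at $\rho=0$, where $Q_{\theta\theta}+Q=0$, we get $\Omega_\rho(0)=0$.

The Jacobian $J=\det(\Gamma_\theta,\Gamma_\rho)$ equals
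\[
\tfrac12(Q_\theta P-P_\theta Q)+\rho(Q_\theta P_\rho-P_\theta Q_\rho).
\]
It is analytic, and $J=2k$ at $\rho=0$. Differentiating the equation of the cycle in $\theta$ and in $\rho$, we find
\[
\Omega J_\theta=(\rho-q^2)J+p^2/\Omega .
\]
For $\rho>0$ the coefficient $\rho-q^2$ has negative mean, so the periodic solution $J$ is strictly positive. The cycles therefore move with a normal velocity of constant sign. They are strictly nested, and $\Gamma$ is a diffeomorphism.

Finally, (\ref{osc}) reads $\Gamma_\theta\theta'+\Gamma_\rho\rho'=\Omega\Gamma_\theta+(0,(\mu-\rho)p+f)$. Cramer's rule gives (\ref{pol}) with $G=P^2/(\Omega J)$ and $H=-(Q/2+\rho Q_\rho)P/J$. The remaining assertions follow from these formulas. $\square$

\medskip
Three auxiliary functions $G_1,w,w_1$ of $(\rho,\theta)$, periodic in $\theta$, will serve to remove oscillating terms. They solve
\begin{equation}\label{corr}
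\begin{gathered}
\Omega\,\partial_\theta G_1=G-\bar G,\qquad \Omega\,\partial_\theta w_1=w-\bar w,\\
\Omega\,\partial_\theta w-\rho Gw=H-\Omega_\rho ,
\end{gathered}
\end{equation}
where a bar denotes the mean over $\theta$. Only the last equation needs comment. Put $\Psi=\rho\int_0^\theta G/\Omega$. The solution is periodic if
\[
w(\rho,0)\,\bigl(e^{-\Psi(\rho,2\pi)}-1\bigr)=\int_0^{2\pi}e^{-\Psi}\,\frac{H-\Omega_\rho}{\Omega}\,d\theta .
\]
For $\rho\ge0$ the bracket vanishes only at $\rho=0$, where it has a simple zero. The right side vanishes there too. Thus $w$ is analytic for $\rho\ge0$. It gives the linear approximation to the isochrons of the cycle [13].

Fix $h=h(M)>0$ so small that $J\Omega\ne0$ and all the functions above are holomorphic in a neighbourhood of
\[
\operatorname{dist}(\rho,[0,M])\le h,\qquad|\im\theta|\le4h .
\]
In this set, for $\re\rho>0$, complex solutions of (\ref{pol}) are mapped by $\Gamma$ to complex solutions of (\ref{osc}).

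Next we fix the scale of a passive oscillator. If its partner has size $r$, the force on it is at most $\F_X(r)=a\sigma r$ or $\F_Y(r)=b\sqrt\sigma r^2$. An active partner has size about $\sqrt\nu$. This suggests the forced amplitudes $E=\F(\sqrt\nu)/\nu$, and the back forces $\Phi$ that they produce:
\begin{gather*}
E_X=a\sigma/\sqrt\nu,\qquad E_Y=b\sqrt\sigma,\\
\Phi_X=\F_X(E_Y)=ab\sigma^{3/2},\qquad \Phi_Y=\F_Y(E_X)=a^2b\sigma^{5/2}/\nu .
\end{gather*}
Write $\beta_X=a$ and $\beta_Y=b$. Over $[-S,S]$ we have $\int\nu^{-1/2}\le CL^{1/4}\sigma^{-3/2}$ and $\int\nu^{-3/2}\le C\sigma^{-5/2}$. Hence (\ref{hyp}) gives, for both oscillators,
\begin{equation}\label{E}
\begin{gathered}
c\sqrt\sigma\,L^{-1/4}e^{-\delta L}\le E(S)\le E(s)\le\beta\sqrt\sigma\le\delta\sqrt\sigma,\\
\int_{-S}^S\Phi/\sqrt\nu\;ds\le C\delta^2 .
\end{gathered}
\end{equation}
At $s=\pm S$ one oscillator has the gain $\alpha$ and is active, while the other is passive. We define coordinates $(\theta,\zeta)$ there by
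\begin{equation}\label{chart}
\begin{aligned}
z_{\rm active}&=\Gamma\bigl(\alpha(1+\sqrt\delta\,\zeta_1),\theta\bigr),\\
z_{\rm passive}&=\delta^{-1/2}E_{\rm passive}(S)\,(\zeta_2,\zeta_3).
\end{aligned}
\end{equation}
The domain $U$ is the set of real states at $t=0$ with $|\zeta|\le1$. By Lemma 1 it is diffeomorphic to the product of a circle and a three-dimensional ball.

We now examine a single oscillator under a prescribed complex force, with $\mu=\pm m$. The first lemma concerns the damped stage and the second the active stage.

\medskip
\textbf{Lemma 2.} There is $c_*=c_*(M)>0$ such that, as long as $\mu\le0$ and $|z|^2\le c_*\nu$, a complex solution of (\ref{osc}) satisfies
\[
|z(s)|\le Ce^{-cV(s_0,s)}|z(s_0)|+C\int_{s_0}^se^{-cV(s',s)}|f(s')|\,ds' .
\]

\textit{Proof.} For small $c_2=c_2(M)>0$, the form $W=p^2+k^2q^2-c_2\mu qp$ is comparable with $|z|^2$ on real vectors. Along real solutions of the linear homogeneous equation,
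\[
W'=\mu\bigl[(2-c_2)p^2-c_2\mu qp+c_2k^2q^2\bigr]-c_2\mu'qp\le(-c|\mu|+C|\mu'|)W .
\]
Since $\int|\mu'|\le2M$, the propagator has norm at most $Ce^{-cV}$. It is a real matrix, so this bound also holds on complex vectors. The cubic term is at most $c_*\nu|z|$. For small $c_*$ it is absorbed by Gronwall's inequality. $\square$

\medskip
\textbf{Lemma 3.} There is $c_0=c_0(M)>0$ with the following property. On a subinterval of $[-S,S]$ with left end $s_0$, let $R$ be a real solution of $R'=R(\mu-R)$ such that $R\le\alpha$ and $c_K\nu\le R\le C_K\nu$. Put $F=|f|/\sqrt\nu$, and suppose that $\int F=o(1)$. Consider a solution of (\ref{pol}), and write $v=R/\rho-1$ and $\xi=\mu-\rho$. Suppose that at $s_0$
\[
\mu-R=o(1),\qquad\xi=o(1),\qquad|v|\le c_0,\qquad|\im\theta|\le3h .
\]
Then the solution exists on the whole subinterval, and
\begin{align}
|v(s)|&\le C|v(s_0)|+o(1)\le1/2,\label{amp}\\
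|\xi(s)|&\le C_K\Bigl(|\xi(s_0)|e^{-c_KV(s_0,s)}+\frac{\sigma^2}{\nu}+\int_{s_0}^s\nu F\,e^{-c_KV(s',s)}ds'\Bigr),\label{xi}\\
\theta(s)&=\theta(s_0)+\int_{s_0}^s\bigl(\Omega(\mu)-\mu'\bar w(\mu)\bigr)+o(1).\label{phase}
\end{align}

The integral in (\ref{phase}) is real and does not depend on the solution. Its second term is the geometric phase of a slowly varied limit cycle [14].

\medskip
\textit{Proof.} We argue on an interval where $|v|\le c_1$ and $|\im\theta|\le4h$, with $c_1=c_1(M)$ small. For $c_0$ much smaller than $c_1$, the estimates (\ref{amp}) and (\ref{phase}) strictly improve these bounds. They therefore extend to the whole subinterval. Note that $e_1,e_2=O_K(F)$.

The real function $\xi_0=\mu-R$ satisfies $\xi_0'=\mu'-R\xi_0$. Hence $|\xi_0|\le|\xi_0(s_0)|+C_K\sigma=o(1)$. Also $|\xi_0|\le C_KR$ and $\sigma^2=o(R)$, so $\xi_0'=o(R)$.

By (\ref{pol}), $\theta'-\Omega(R)=O(c_1)+o(1)+O_K(F)$. By (\ref{corr}), each of the functions $RG(\rho,\theta)$ and $\rho G(\rho,\theta)$ then equals
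\[
R\bar G(R)+\bigl(RG_1(R,\theta)\bigr)'+R\bigl(O(c_1)+o(1)\bigr)+O_K(F).
\]
Since $\bar G\ge c$ on $[0,M]$, for small $c_1$ we obtain
\begin{equation}\label{dis}
\re\int_{s'}^sRG\ge c\int_{s'}^sR-C,\qquad\re\int_{s'}^s\rho G\ge c\int_{s'}^sR-C .
\end{equation}

A direct calculation gives
\[
v'=-RGv+(1+v)\bigl((1-G)\xi_0-e_1\bigr).
\]
Here $1-G=\cos2\theta+O(R)$. Both $v'$ and $\theta'-k$ are $O_K(R+F)$. Thus $Z=\xi_0\sin2\theta/(2k)$ is $o(1)$ and satisfies
\[
Z'=\xi_0\cos2\theta+o(R)+O_K(F).
\]
For $\tilde v=v-(1+v)Z$ it follows that
\[
\tilde v'=-RG\tilde v+o(R)+O_K(F).
\]
Variation of constants and (\ref{dis}) give (\ref{amp}). In the same way, the equation $\xi'=\mu'-\rho G\xi-\rho e_1$, together with (\ref{dis}) and (\ref{ker}), gives (\ref{xi}).

From (\ref{xi}) we get $\sup|\xi|=o(1)$. We also get $\int|\xi|^2=o(1)$. Indeed, by (\ref{ker}) and $|\xi(s_0)|\le C_K\nu(s_0)$, the squares of the three terms in (\ref{xi}) have integrals at most $C_K|\xi(s_0)|$, $C_K\sigma$ and $C_K(\int F)^2$.

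Now evaluate all coefficients at $(\mu,\theta)$ instead of $(\rho,\theta)$:
\begin{align*}
\theta'&=\Omega+\xi(H-\Omega_\rho)+O_K(|\xi|^2+F),\\
\xi'&=\mu'-\mu G\xi+O_K(|\xi|^2+F).
\end{align*}
By (\ref{corr}),
\[
(\theta-\xi w+\mu'w_1)'=\Omega(\mu)-\mu'\bar w(\mu)+O_K\bigl(|\xi|^2+|\mu'|^2+|\mu''|+F\bigr).
\]
Since $\int(|\mu'|^2+|\mu''|)\le C\sigma^2$, integration gives (\ref{phase}). $\square$

\medskip
We can now follow the transfer of excitation in the coupled system. The indices $d$ and $r$ refer to the donor and the receiver. In the next lemma and its proof, $k=k_r$ and $\beta=\beta_r$.

\medskip
\textbf{Lemma 4.} Let $K$ be large, and then let $\delta$ be small. Take initial data (\ref{chart}) at $s=-S$, with complex coordinates $(\theta_0,\zeta)$ satisfying $|\im\theta_0|<h$ and $|\zeta|<2$. Then the solution exists up to $s=S$. Its coordinates $(\hat\theta,\hat\zeta)$ at that time are holomorphic functions of the data, real for real data, and
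\begin{equation}\label{half}
\hat\theta=k\theta_0+\mathrm{const}+O(1/K),\qquad\hat\zeta=o(1).
\end{equation}
The constant is real and does not depend on the data.

\medskip
\textit{Proof.} Put $s_1=K/\sigma$. Since $\sigma S=\pi\sqrt L/2$, we have $s_1=o(S)$.

\smallskip
\textit{The active donor.} Let $R'=R(-m-R)$ with $R(-S)=\alpha$. Then $(1/R)'=1+m/R$, so (\ref{ker}) gives $R\ge c\nu$ on $[-S,0]$. The equation for $\xi_0=-m-R$ now gives $-C\sigma\le\xi_0\le0$ there. Thus $R$ is non-increasing, and $c\nu\le R\le C\nu$ on $[-S,0]$. On $[0,s_1]$ it continues to decrease, with $c_K\sigma\le R\le C\sigma$.

Consider an initial part of $[-S,s_1]$ on which $\int|f_d|/\sqrt\nu\le\sqrt\delta$. Lemma 3 applies to the donor and gives $\rho_d=R(1+o(1))$. Hence $|z_d|\le C\sqrt\nu$ and $|f_r|\le C\nu E_r$. For $s\le0$, Lemma 2 and (\ref{ker}) give
\begin{equation}\label{rec}
|z_r(s)|\le C\delta^{-1/2}E_r(S)e^{-cV(-S,s)}+CE_r(s).
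\end{equation}
By (\ref{E}) this is $O(\sqrt{\delta\sigma})$, so the smallness condition of Lemma 2 persists. As $V(-S,-s_1)\ge cL\ge c/\delta$, we have $|z_r|\le C\beta\sqrt\sigma$ on $[-s_1,0]$.

The interval $[0,s_1]$ has length $K/\sigma$, and on it the gain is $O_K(\sigma)$ and the force is $O_K(\beta\sigma^{3/2})$. Gronwall's inequality for the norm $(|p|^2+k^2|q|^2)^{1/2}$ gives $|z_r|\le C_K\beta\sqrt\sigma$ there.

In all cases $|z_r|\le C_K\delta^{-1/2}E_r$, so $|f_d|\le C_K\delta^{-1}\Phi_d$. By (\ref{E}),
\[
\int|f_d|/\sqrt\nu\le C_K\delta<\sqrt\delta .
\]
The assumed bound is strictly improved, so these estimates hold on all of $[-S,s_1]$.

\smallskip
\textit{Formation of the seed.} While $|m|\le1$, put $\lambda_\pm=m/2\pm i\sqrt{k^2-m^2/4}$. Decompose the state of the receiver as
\[
q=q_++q_-,\qquad p=\lambda_+q_++\lambda_-q_-,\qquad q_\pm=\beta\sqrt\sigma\,n_\pm\exp\int_0^s\lambda_\pm .
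\]
With $|n|=\max|n_\pm|$, equation (\ref{osc}) becomes
\begin{equation}\label{n}
n_\pm'=\pm\frac{f_r-q^2p}{(\lambda_+-\lambda_-)\,\beta\sqrt\sigma}\,\exp\Bigl(-\int_0^s\lambda_\pm\Bigr)+O(|m'|\,|n|).
\end{equation}
For $|s|\le s_1$ we have $\int_0^s\lambda_\pm=\sigma^2s^2/4\pm iks+o(1)$. In particular, $n_\pm(-s_1)=O(e^{-K^2/4})$.

On the same interval $\Omega(-m)=k_d+O_K(\sigma^2)$. By (\ref{phase}), $\theta_d=\theta_0+\phi+k_ds+o(1)$ with a real constant $\phi$. Thus
\[
q_d=2\sqrt R\,\bigl(\cos(\theta_0+\phi+k_ds)+o(1)\bigr).
\]
Substituting this into either coupling term, we obtain
\begin{equation}\label{force}
f_r=\beta\sigma^{3/2}\Bigl[u(s)\Bigl(2\cos(k\theta_0+\phi_1+ks)+\sum_{j\ne\pm k}C_je^{ijs}\Bigr)+o(1)\Bigr].
\end{equation}
Here $\phi_1$ is a real constant, and the $C_j$ are bounded and independent of $s$. If the receiver is $Y$, then $u=R/\sigma$ and only $j=0$ occurs. If it is $X$, then $u=\frac12\sqrt{R/\sigma}$ and $j=\pm3$. In both cases $u'=O_K(\sigma)$.

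Insert (\ref{force}) into (\ref{n}) and integrate over $[-s_1,s_1]$. The terms with $j\ne\pm k$ and the counter-rotating part of the cosine contribute $O_K(\sigma)$, by integration by parts. The cubic term contributes $O_K(\beta^2)$, and the last term of (\ref{n}) contributes $O_K(\sigma)$. With $\vartheta=k\theta_0+\phi_1-\pi/2$, we are left with
\begin{equation}\label{seed}
n_\pm(s_1)=\gamma e^{\pm i\vartheta}+O(1/K),\qquad\gamma=\frac{\sigma}{2k}\int_{-s_1}^{s_1}u\,e^{-\sigma^2s^2/4}\,ds .
\end{equation}
Now $0<u\le C(1+\sigma|s|)$, and $u\ge c$ on $[-1/\sigma,0]$. Therefore $c\le\gamma\le C$, with constants independent of $K$.

\smallskip
\textit{Feedback from the decaying donor.} For $s\ge0$ define
\[
B_0=\beta\sqrt\sigma\exp\Bigl(\frac12\int_0^sm\Bigr),\qquad B=\min(B_0,\sqrt\nu),\qquad\chi=B/\sqrt\nu\le1 .
\]
The function $B$ is non-decreasing, and $B\ge\beta\sqrt\sigma$. Consider an initial part of $[s_1,S]$ on which
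\begin{equation}\label{boot}
|z_r|\le KB .
\end{equation}
At $s_1$ this inequality is strict, by (\ref{seed}). It implies $|f_d|\le K^2\chi\nu E_d$. The right side is non-decreasing, because $\sqrt\nu E_d$ is. Since $|z_d(s_1)|\le C\sqrt\sigma$, Lemma 2 and (\ref{ker}) give
\begin{equation}\label{don}
|z_d|\le C\sqrt\sigma\,e^{-cV(s_1,s)}+C_K\chi E_d .
\end{equation}
This is $O(\sqrt\sigma)$, while $\nu\ge2K\sigma/\pi$. So the smallness condition of Lemma 2 persists if $K$ is large. From (\ref{don}),
\[
|f_r|\le C\beta\sigma^{3/2}e^{-cV(s_1,s)}+C_K\chi\Phi_r .
\]
By (\ref{ker}) and (\ref{E}) we conclude that
\begin{equation}\label{fb}
\int_{s_1}^s\frac{|f_r|}{B}\le\frac CK+C_K\delta^2,\qquad\int_{s_1}^s\frac{|f_r|}{\sqrt\nu}\le C_K\delta .
\end{equation}
In the two remaining stages we show that (\ref{boot}) stays strict.

\smallskip
\textit{Linear growth of the receiver.} On $[0,s_1]$ we have $B_0^2/\nu=o(1)$. For $s\ge s_1$,
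\begin{equation}\label{mon}
\bigl(\ln(B_0^2/\nu)\bigr)'\ge m-\sigma\ge\nu/2 .
\end{equation}
The lower bounds in (\ref{hyp}) give $B_0^2/\nu\ge(2L)^{-1}\exp(\sigma^2s^2/\pi-2\delta L)$. Hence there is a unique $s_2>s_1$ with $B_0^2=\nu/K$, and $\sigma^2s_2^2\le\pi(2\delta L+\ln2L)=o(L)$. Thus $s_2=o(S)$ and $\nu(s_2)=o(1)$. We have $B=B_0$ on $[s_1,s_2]$, and $B\ge\sqrt{\nu/K}$ on $[s_2,S]$.

On $[s_1,s_2]$, equation (\ref{n}) gives
\[
|n_\pm'|\le C\bigl(|f_r|/B+B^2|n|^3+|m'|\,|n|\bigr).
\]
Here $\int|m'|=o(1)$. By (\ref{mon}), $B^2\le2(B^2/\nu)'$, so $\int B^2\le2/K$. Together with (\ref{fb}), this shows that $n_\pm$ stay bounded and change by $O(1/K)$. In particular $|z_r|\le CB$, which improves (\ref{boot}). At the end of this stage,
\[
q_\pm(s_2)=\sqrt{R_2}\,e^{\pm i\vartheta_2}\bigl(1+O(1/K)\bigr),
\]
where $R_2=\gamma^2\nu(s_2)/K$ and $\vartheta_2=\vartheta+\im\int_0^{s_2}\lambda_+$.

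By Lemma 1, the point $\Gamma(\rho,\theta)$ has components satisfying
\[
\ln q_\pm=\tfrac12\ln\rho\pm i\theta+O(|\rho|+|m|).
\]
On a polydisc of fixed small radius around $(\ln\rho,\theta)=(\ln R_2,\vartheta_2)$, the remainder is holomorphic and $o(1)$. The contraction principle therefore gives unique coordinates of the receiver there, with
\begin{equation}\label{hand}
\rho_r(s_2)=R_2\bigl(1+O(1/K)\bigr),\qquad\theta_r(s_2)=\vartheta_2+O(1/K).
\end{equation}
They depend holomorphically on the initial data and are real for real data. Also $|\im\theta_r(s_2)|\le3h$.

\smallskip
\textit{Saturation of the receiver.} Now let $R'=R(m-R)$ with $R(s_2)=R_2$. For large $K$ we have $R_2<m(s_2)$. Since $m$ increases, $R\le m$ on $[s_2,S]$. The equation $(1/R)'=1-m/R$ and (\ref{ker}) give $R\ge c_K\nu$.

By (\ref{fb}), (\ref{hand}) and $\nu(s_2)=o(1)$, Lemma 3 applies to the receiver. Here we use that $c_0$ does not depend on $K$. From (\ref{amp}) we get $|z_r|\le C\sqrt\nu\le C\sqrt K\,B$. This improves (\ref{boot}) for large $K$, so all the estimates hold up to $s=S$.

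Formulas (\ref{phase}) and (\ref{hand}) give the first part of (\ref{half}). By (\ref{xi}) and (\ref{fb}),
\[
|\rho_r(S)/\alpha-1|\le C_K\bigl(e^{-c_KL}+1/L+\delta\bigr)\le C_K\delta .
\]
By (\ref{don}) and the lower bound in (\ref{E}),
\[
|z_d(S)|\le C\sqrt\sigma\,e^{-cL}+C_KE_d(S)\le C_KE_d(S).
\]
In the coordinates (\ref{chart}), these two bounds say that $\hat\zeta=O_K(\sqrt\delta)$. Holomorphy and reality are preserved by the differential equations. $\square$

\medskip
Statement 1 of the theorem now follows. By Cauchy's inequalities, the remainders in (\ref{half}) are $O(1/K)+o(1)$ in the $C^1$ norm on the real set $|\zeta|\le1$. We have $k=2$ in the first half of the period and $k=1$ in the second. The composition of the two maps is therefore $(\theta,\zeta)\mapsto(2\theta+\theta_*,0)$, with a constant $\theta_*$, up to a remainder of the same size. The substitution $\psi=\theta+\theta_*$ removes the constant. Choosing first $K$ and then $\delta$, we obtain (\ref{form}).

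The passage from (\ref{form}) to the solenoid is classical; compare [1,3,4]. We include it for completeness, writing $\varphi=(\varphi_1,\varphi_2)$.

Define the expanding cone by $|d\zeta|\le|d\psi|$ and the contracting cone by $|d\psi|\le|d\zeta|$. Let $\mathbf v$ be a non-zero vector in the expanding cone. By (\ref{form}), $D\T\mathbf v$ has $\psi$-component of size between $(2-\eta)\|\mathbf v\|$ and $(2+\eta)\|\mathbf v\|$, and $\zeta$-component of size at most $\eta\|\mathbf v\|$. So it lies strictly inside the same cone. Consequently, if a non-zero vector $D\T\mathbf v$ lies in the contracting cone, then $\mathbf v$ lies strictly inside that cone, and $\|D\T\mathbf v\|\le\eta\|\mathbf v\|$.

Thus the two cones are strictly invariant under $D\T$ and $D\T^{-1}$ respectively. Their vectors are stretched by factors at least $2-\eta$ and $1/\eta$. Both factors exceed $\sqrt2$, so there is expansion in the Euclidean norm as well. These are the hypotheses of the cone criterion [1, Corollary 6.4.8], which gives statement 2.

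To construct the conjugacy, take a point of $\mathcal A$ and its two-sided orbit $(\psi_n,\zeta_n)$, where the index now counts iterations. Put
\[
r_n=-\sum_{j\ge0}2^{-j-1}\varphi_1(\psi_{n+j},\zeta_{n+j}),\qquad\vartheta_n=\psi_n-r_n .
\]
Then $|r_n|\le\eta$ and $\vartheta_{n+1}=2\vartheta_n$. This defines a continuous map $\mathcal A\to\Sigma$ which carries $\T$ to the shift. The preimages of a given $(\vartheta_n)\in\Sigma$ correspond exactly to the solutions of
\[
r_n=\tfrac12\bigl(r_{n+1}-\varphi_1(\vartheta_n+r_n,\zeta_n)\bigr),\qquad
\zeta_n=\varphi_2(\vartheta_{n-1}+r_{n-1},\zeta_{n-1})
\]
with $|r_n|\le1$ and $|\zeta_n|\le1$. In the supremum norm, the right sides define a contraction of this set of sequences, with constant $(1+\eta)/2$. So there is exactly one solution. The map $\mathcal A\to\Sigma$ is thus a continuous bijection of compact sets, hence a homeomorphism. This completes the proof of the theorem.

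Let us turn to the attributes of the dynamics. By the conjugacy, $\T$ is topologically mixing on $\mathcal A$, its topological entropy there is exactly $\ln2$, and $\T^n$ has exactly $2^n-1$ fixed points in $U$. As a mixing hyperbolic attractor, $\mathcal A$ carries a unique SRB measure, which describes the time averages of Lebesgue almost every orbit in $U$ [2]. The cone estimates show that the Lyapunov exponents of every ergodic invariant measure on $\mathcal A$ satisfy
\[
\ln(2-\eta)\le L_1\le\ln(2+\eta),\qquad L_2,L_3,L_4\le\ln\eta .
\]
In particular, $L_1\to\ln2$ as $\delta\to0$. A value close to $\ln2$ was observed numerically in [7].

The dimension can be bounded as well. Lift $\psi$ to the real line. The $n$-th image of the line $\zeta=0$ is a graph over $\psi$, and the image of the circle $\zeta=0$ has length at most $2\pi(2+\eta)^n$. Given a point of $U$, choose a point with $\zeta=0$ whose $n$-th image has the same value of $\psi$. Differences of orbits obey the same inequalities as tangent vectors. The difference of these two orbits must therefore remain in the contracting cone up to time $n$, when its size is at most $\eta^n$. Hence $\mathcal A$ is covered by $C((2+\eta)/\eta)^n$ balls of radius $2\eta^n$. Since $\mathcal A$ contains unstable curves, its Hausdorff and box dimensions lie between $1$ and $1+\ln(2+\eta)/\ln(1/\eta)$. They tend to $1$ as $\delta\to0$.

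To summarize, the phase-doubling mechanism of [6] produces a Smale--Williams solenoid in the system (\ref{sys}) for every frequency and every modulation amplitude, once the modulation is slow and the coupling lies in the window (\ref{hyp}). The two sides of the window have a simple meaning. The upper bounds keep the passive oscillator from disturbing the active one. The lower bounds ensure that the seed outweighs what remains from the preceding cycle. We have not computed $\delta$, and we do not claim that the window is optimal. In particular, the theorem makes no assertion about the point $T=6$ of [7], where the proof of hyperbolicity remains that of Wilczak [9].

\begin{thebibliography}{99}
\bibitem{1} A. Katok and B. Hasselblatt, \textit{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.
\bibitem{2} R. Bowen, \textit{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.
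\bibitem{3} L.P. Shilnikov and D.V. Turaev, Simple bifurcations leading to hyperbolic attractors, Comput. Math. Appl. \textbf{34} (1997) 173--193.
\bibitem{4} S.D. Glyzin, A.Yu. Kolesov and N.Kh. Rozov, The annulus principle in the existence problem for a hyperbolic strange attractor, Sb. Math. \textbf{207} (2016) 490--518.
\bibitem{5} T.J. Hunt and R.S. MacKay, Anosov parameter values for the triple linkage and a physical system with a uniformly chaotic attractor, Nonlinearity \textbf{16} (2003) 1499--1510.
\bibitem{6} S.P. Kuznetsov, Example of a physical system with a hyperbolic attractor of the Smale--Williams type, Phys. Rev. Lett. \textbf{95} (2005) 144101.
\bibitem{7} S.P. Kuznetsov and I.R. Sataev, Hyperbolic attractor in a system of coupled non-autonomous van der Pol oscillators: Numerical test for expanding and contracting cones, arXiv:nlin/0609004.
\bibitem{8} P.V. Kuptsov, S.P. Kuznetsov and I.R. Sataev, Hyperbolic attractor of Smale--Williams type in a system of two coupled non-autonomous amplitude equations, arXiv:0804.3677.
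\bibitem{9} D. Wilczak, Uniformly hyperbolic attractor of the Smale--Williams type for a Poincar\'e map in the Kuznetsov system, SIAM J. Appl. Dyn. Syst. \textbf{9} (2010) 1263--1283.
\bibitem{10} G.F.D. Duff, Limit-cycles and rotated vector fields, Ann. of Math. \textbf{57} (1953) 15--31.
\bibitem{11} L. Perko, \textit{Differential Equations and Dynamical Systems}, 3rd ed., Springer, 2001.
\bibitem{12} K.R. Schneider, New approach to study the van der Pol equation for large damping, Electron. J. Qual. Theory Differ. Equ. (2018), No. 8, 1--10.
\bibitem{13} J. Guckenheimer, Isochrons and phaseless sets, J. Math. Biol. \textbf{1} (1975) 259--273.
\bibitem{14} T.B. Kepler and M.L. Kagan, Geometric phase shifts under adiabatic parameter changes in classical dissipative systems, Phys. Rev. Lett. \textbf{66} (1991) 847--849.
\end{thebibliography}

\end{document}
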